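\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A_{\rm fin}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
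\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}

\begin{document}

\title[Harder type congruences for Hermitian modular forms]
{Bianchi Modular Forms and Harder Type Congruences for
Vector-valued Hermitian Modular Forms of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Harder's conjecture for Hermitian modular forms of
degree $2$ over the five Euclidean imaginary quadratic fields. The modulus of the
congruence is a large prime dividing a critical value of the Asai $L$-function
of a Bianchi newform. We show that this value divides the denominator of a
non-holomorphic Eisenstein class.
\end{abstract}

\maketitle

\section{Introduction}
In 2003 Harder \cite{Harder} predicted that a large prime dividing the critical
value $L(g,j+k)$ of an elliptic eigenform $g=\sum a(n)q^n$ of weight $2k+j-2$ is
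the modulus of a congruence
$$
\lambda(q)\equiv q^{k-2}+a(q)+q^{j+k-1}
$$
for the Hecke eigenvalues of a Siegel cusp form of degree $2$ and weight $(j,k)$.
Cl\'ery, Faber and van der Geer \cite{CFvdG} construct such forms from covariants of
binary sextics, and testing this prediction is one of their main applications.
The first instance was proved by Chenevier and Lannes \cite{CL}. The papers
\cite{ACIKY,KT} obtain the congruence under auxiliary conditions that have to be
checked case by case. Similar congruences are expected for other groups, see
\cite{BD}, and \cite{Dummigan} for unitary groups.

In Harder's picture the $L$-value is the denominator of an Eisenstein cohomology
class. If the Eisenstein series is holomorphic, as in \cite{SU}, the denominator
can be read off from Fourier coefficients. The series behind Harder's congruence is
induced from a cusp form on the Levi factor of the Siegel parabolic subgroup. It is
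not holomorphic, and this is the main difficulty.

In this paper we overcome this difficulty for the group $\mathrm U(2,2)$.
There the place of $g$ is taken by a Bianchi newform $f$ of weight $n+2$, and the
relevant $L$-function is that of Asai. We shall see that a large prime dividing
its critical value at $s$ gives a congruence
$$
\lambda(\qq)\equiv a(\qq)+q^{s-n-2}\,a(\bar\qq)\qquad (q=\qq\bar\qq)
$$
between the eigenvalues $\lambda(\qq)$ of a cusp form on $\mathrm U(2,2)$ and the
eigenvalues $a(\qq)$ of $f$. The precise statements are Theorem \ref{main}, which
accounts for the full power of the prime, and Corollary \ref{cor}. The level of
$f$ is arbitrary, $f$ need not be a base change, and we assume nothing about other
$L$-values or Fourier coefficients. To our knowledge these congruences were not
known before. For the role of congruences in the Bloch--Kato conjecture for Asai
$L$-functions we refer to Berger \cite{Berger}.

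The Eisenstein series defines a class in the first coherent cohomology group of a
bundle of vector-valued modular forms. A Fourier--Jacobi coefficient of this class
lies in the first cohomology group of a modular curve, and we pair it by Serre
duality with an Eisenstein series of weight $1$. The result is a product of two
twisted $L$-values of $f$ divided by the Asai value. We then show that the two
factors of the numerator can be made units simultaneously. The use of
Fourier--Jacobi coefficients to control an Eisenstein series modulo $p$ is
suggested by the holomorphic case \cite{Wan}. The non-vanishing of a single twisted
value by means of modular symbols goes back to Ash and Stevens \cite{AS}, and
twists of prime power conductor were studied in this way by Kim and Sun \cite{KS}.

Our result has three limitations. The argument for the numerator needs one of the five
Euclidean fields. The critical points $s\le n+4$ and $s=2n+2$ are left out.
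Finally, we control the set of primes dividing the level of the cusp form but not
their exponents, and this set contains one auxiliary prime $\ell\le 7$. Harder's
original conjecture for $\mathrm{Sp}(4,\ZZ)$ is not treated here.

\section{Hermitian Modular Forms}
Let $K$ be one of the fields $\QQ(\sqrt{-1})$, $\QQ(\sqrt{-2})$, $\QQ(\sqrt{-3})$,
$\QQ(\sqrt{-7})$, $\QQ(\sqrt{-11})$ and put $\ell=5,3,7,2,3$ respectively. We
write $\oo$ for the ring of integers, $\Delta$ for the discriminant and $\chi_K$
for the quadratic character. The prime $\ell$ splits as $\lambda\bar\lambda$, and
$\oo_\lambda^\times=\ZZ_\ell^\times$ is the direct product of $\oo^\times$ and a
group isomorphic to $\ZZ_\ell$. We put $e(x)=e^{2\pi i x}$.

We fix an integer $n$ and an even integer $s$ with $n+5\le s\le 2n$, and put
$$
\kappa=n-s/2,\qquad d=2\kappa+2=2n+2-s .
$$
Thus $2\le d\le n-3$. We also fix a prime $p>4n$ and a prime $\pp$ above $p$ of the
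ring of all algebraic integers. Let $R\subset\CC$ be the localization at $\pp$.
The words integral and unit refer to $R$ when they are applied to complex numbers
or cohomology classes.

The group $G=\mathrm U(2,2)$ of the form $\mat 0{-1_2}{1_2}0$ on $K^4$ acts on the
space $\mathcal H$ of matrices
$$
Z=\begin{pmatrix}\tau&z\\ z'&\tau'\end{pmatrix}=X+iY,\qquad
X=\begin{pmatrix}x&x_{12}\\ \bar x_{12}&x'\end{pmatrix},\quad
Y=\begin{pmatrix}y&y_{12}\\ \bar y_{12}&y'\end{pmatrix}>0 ,
$$
with $X$ and $Y$ Hermitian. Let $P$ be the Siegel parabolic subgroup. We identify
$A\in\GL(2,K)$ with the element of $P$ that acts by $Z\mapsto AZA^*$, and we put
$u(b)=\mat 1b01$ and $v(\beta)=\mat 10\beta1$. Let $\sigma(x)$ be the translation
$\tau'\mapsto\tau'+x$, and let $w$ be the element $\mat0{-1}10$ of the copy of
$\SL(2)$ that acts on $\tau'$. The translations in $x_{12}$ and $x'$ and the
$v(\beta)$ generate the Heisenberg group $H$. Groups such as $\Gamma_0(N)$ are
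embedded in the copy of $\SL(2)$ that acts on $\tau$.

Let $V$ be the space of polynomials of bidegree $(n,n)$ in a column vector $t$ and
a row vector $t'$ of length $2$. For $Q\in V$ we denote by $Q^{(b)}$ the
coefficient of $t_1^bt_2^{n-b}t_2'^{\,n}$. For $\gamma=\mat ABCD\in G(\RR)$ put
$J=ZC^*+D^*$ and $J'=CZ+D$, and let $\gamma$ act on $V$-valued functions and
differential forms by
$$
(F|\gamma)(Z)(t,t')=\det(JJ')^{\kappa}\,F(\gamma Z)(J^{-1}t,\,t'J'^{-1}).
$$
An invariant norm is
$\|Q\|_Y=(\det Y)^{-\kappa}\max_{|t|=|t'|=1}|Q(Y^{1/2}t,t'Y^{1/2})|$.

Let $\K\subset G(\widehat\ZZ)$ be a neat open subgroup which is maximal outside a
finite set $S$ of primes. We assume that $S$ contains the divisors of $\ell\Delta$
but not $p$. The components of
$\A=G(\QQ)\backslash\mathcal H\times G(\Af)/\K$ are moduli spaces of abelian
fourfolds with an action of $\oo$. The Hodge bundle splits as $\EE_1\oplus\EE_2$.
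With $L=\det(\EE_1\oplus\EE_2)$, a Hermitian modular form of weight $(j,k)$ is a
section of
$$
\V_{j,k}=\Sym^j\EE_1\otimes\Sym^j\EE_2\otimes L^{k}.
$$
The bundle defined by the action above is $\V=\V_{n,-\kappa}$. Its sections are
families $F(g)$, $g\in G(\Af)/\K$, with $F(\gamma g)|\gamma=F(g)$ for
$\gamma\in G(\QQ)$. Let $\TT$ be the $R$-algebra generated by the spherical Hecke
operators of $G$ at the primes outside $S\cup\{p\}$. We use the following four
known results.

\smallskip\noindent
(A) (Lan \cite{Lan,Lan2,Lan3}.) Over $R$ there are a smooth projective toroidal
compactification $\tA$, whose boundary $D$ has simple normal crossings, and a map
$\pi:\tA\to\A^*$ to the minimal compactification, on which $L$ is ample. The
boundary of $\A^*$ consists of modular curves and of points, which we call cusps.
The bundle $\V$ extends canonically to $\tA$, and $\mathrm R^i\pi_*\V(-D)=0$ for
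$i>0$. Along the fibre over the cusp given by $g$, with $g_p=1$, the pair
$(\tA,\V)$ is the quotient of a torus embedding, with the constant bundle $V_R$,
by an arithmetic group $\Gamma_g\subset\GL(2,K)$. This agrees with the analytic
description, and we normalize the comparison so that integral modular forms have
their Fourier coefficients in $V_R$.

\smallskip\noindent
(B) (See \cite[\S8]{GK}.) The Hecke correspondences, which are finite on $\A^*$,
define by pullback and trace compatible actions of $\TT$ on the cohomology of $\V$
and of $\V(-D)$ over $R$. The same construction applies over an open subset of
$\A^*$ that is stable under these correspondences.

\smallskip\noindent
(C) (Lan and Suh \cite[\S7]{LS}.) Let $\mathcal W$ occur in degree $i$ of the dual
BGG complex for the highest weight $\mu_1\ge\dots\ge\mu_4$, and suppose that
$p>12+\sum(\mu_r-\mu_4)$. Then $H^l(\tA,\mathcal W\otimes L(-D))=0$ over $R$ for
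$l>4-i$.

The bundle $\V\otimes L^{-1}$ occurs in degree $3$ for the weight with successive
differences $s-n-5$, $2\kappa+4$, $s-n-5$. Here
$12+\sum(\mu_r-\mu_4)=4n-4\kappa$, so that
\begin{equation}\label{vanish}
H^2(\tA_R,\V(-D))=0 .
\end{equation}

\noindent
(D) (Harris \cite[\S2]{Harris}.) Over $\CC$ the Dolbeault complexes of slowly
increasing and of rapidly decreasing forms resolve $\V$ and $\V(-D)$, compatibly
with the Hecke operators. The image $H^1_!$ of $H^1(\tA_\CC,\V(-D))$ in
$H^1(\tA_\CC,\V)$ is represented by square integrable automorphic forms.

\smallskip
In our case these automorphic forms have infinitesimal character
$(\pm\frac{s-1}2,\pm\frac{d+1}2)$, and its entries differ by at least $3$. Hence
they belong to the discrete series \cite{SR} and are cusp forms \cite{Wallach}.
We shall think of the class $[\eta]$ of a closed slowly increasing $(0,1)$-form as
the $\V$-torsor of slowly increasing local solutions of $\bar\partial F=\eta$.

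\section{Bianchi Modular Forms and the Congruence}
The cone of matrices $Y$ modulo scalars is hyperbolic $3$-space, with coordinates
$\zeta=y_{12}/y'$ and $\rho=\sqrt{\det Y}/y'$. Let $f$ be a cuspidal newform over
$K$ of weight $n+2$, level $\mathfrak n$ and trivial character, with Hecke
eigenvalues $a(\nu)\ll|\nu|^{n+2}$. We put $a(\nu)=0$ for $\nu\notin\oo$. We assume
that $S$ contains the primes below those dividing $\mathfrak n$.

The form $f$ defines a closed $V$-valued $1$-form $\omega_f$ on hyperbolic space,
see \cite{Hida,Ghate}. It has bounded norm and decreases rapidly at the cusps. We
take it to be invariant under the conjugate of
$\Gamma_0(\mathfrak n)\subset\GL(2,\oo)$ whose translations form the inverse
different. Then its Fourier expansion is
$$
\omega_f=\sum_{0\ne\nu\in\oo}a(\nu)\,dW_\nu,\qquad
W_\nu=|\nu|^{2(\kappa-n-1)}\,W|\diag(\nu,1),
$$
where $W$ is a $V$-valued function with $W|u(b)=e(b+\bar b)W$ that decreases
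rapidly for $\rho\to\infty$. The modular symbol
$$
\Phi(x,y)=\int_x^y\omega_f\qquad(x,y\in\PP^1(K))
$$
is a multiple of one with algebraic values. We scale $\omega_f$ so that $\Phi$ has
values in $V_R$ and is non-zero modulo $\pp$. Matrices act on symbols by
$(\Phi|A)(x,y)=\Phi(Ax,Ay)|A$.

\begin{lemma}\label{gb}
For $b\le d$ the function $g_b(\rho)=W(0,\rho)^{(b)}$ is bounded, has a limit at
$0$, and $g_b(0)=(2\pi i)^bg_0(0)/b!$.
\end{lemma}
\begin{proof}
The form $dW$ has bounded norm on $\det Y=1$, and at $Y=\diag(\rho,1/\rho)$ we have
$Q^{(b)}\ll\rho^{n-b}\|Q\|_Y$. So both $g_b'$ and
$\partial_\zeta W(0,\rho)^{(b)}=2\pi i\,g_b-(b+1)g_{b+1}$ are $O(\rho^{n-b-1})$.
\end{proof}

By dominated convergence we get for $x\in K$
\begin{equation}\label{phi}
\varphi(x):=\bigl(\Phi(\infty,x)|u(x)\bigr)^{(d)}
=g_d(0)\sum_{\nu\ne0}a(\nu)\,e(\tr\,\nu x)\,\nu^d|\nu|^{-2n-2}.
\end{equation}
In the same way $\Phi(\infty,0)^{(0)}=g_0(0)\,\#\oo^\times L(f,n+1)$. The number
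$g_0(0)$ is a non-zero Gamma factor divided by the period of $f$, and we define
this period $\Omega_f$ by $g_0(0)=(2\pi i)^{-2n-2}\Omega_f^{-1}$. It is unique up
to a unit. The Asai $L$-function, without its Euler factors at $S$, is
$$
L^S(\As f,s)=\zeta^S(2s-2n-2)\sum_{m\ge1,\ (m,S)=1}a(m)\,m^{-s},
$$
and we put
$$
\mathcal L=\frac{L^S(\As f,s)}{(2\pi i)^{3s-2n-2}\,\Omega_f}.
$$
This number is algebraic by Ghate \cite{Ghate}.

The newform extends to a family $\omega_f(A)$, with $A$ in the finite adelic points
of $\GL(2)$ over $K$, such that $\omega_f(\gamma A)|\gamma=\omega_f(A)$ for
$\gamma\in\GL(2,K)$. We induce the representation that it generates from $P$ to
$G$, without normalization, and let $\theta_f:\TT\to R$ be the resulting system of
eigenvalues. For a split prime $q=\qq\bar\qq$ let $T_\qq$ be $q^{n-2-\kappa}$ times
the double coset of $\diag(q,1,1,1)\in\GL(4,K_\qq)=G(\QQ_q)$. Then
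$$
\theta_f(T_\qq)=a(\qq)+q^{s-n-2}a(\bar\qq).
$$
Let $\bar\rho_f$ be the Galois representation modulo $\pp$ attached to $f$, see
\cite{HLTT}.

\begin{theorem}\label{main}
Let $s$ be even with $n+5\le s\le 2n$, let $p>4n$ with $p\notin S$, and suppose that
the image of $\bar\rho_f$ contains $\SL(2,\FF_p)$. Then there is a level $\K$,
maximal outside $S$, such that every $T\in\TT$ that annihilates the space $H^1_!$
of cusp forms satisfies $\theta_f(T)\in\mathcal L\,R$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose moreover that $\mathcal L\in\pp R$.
\begin{enumerate}
\item There is a cuspidal automorphic representation of $\mathrm U(2,2)$,
unramified outside $S$ and contributing to $H^1_!$, whose Hecke eigenvalues are
congruent to $\theta_f$ modulo $\pp$.
\item The same eigenvalues occur in a holomorphic Hermitian cusp form of weight
$(s-n-3,\,n+3-s/2)$ and level $\K$.
\end{enumerate}
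\end{corollary}

Only part (2) uses the endoscopic classification \cite{Mok}, and it depends on the
same inputs as that work. From now on the hypotheses of Theorem \ref{main} are in
force. As $\SL(2,\FF_p)$ is perfect, Chebotarev's theorem gives:
\begin{equation}\label{NE}
\text{for each $M\neq0$ there is a prime element $q\equiv1\bmod M$ with }
a(q)\equiv0\bmod\pp .
\end{equation}

\section{Modular Symbols Modulo $\pp$}
We call a set of positive integers \emph{thin} if every arithmetic progression
contains a subprogression disjoint from it. A finite union of thin sets is thin,
and a thin set has an infinite complement.

Let $\FF$ be a finite field that contains the reductions of $\oo$, of the $a(\nu)$,
of the coefficients of the values of $\Phi$, and of the $\ell^2$-th roots of
unity. In this section $\Gamma(M)$ is the principal congruence subgroup of
$\SL(2,\oo)$, with $p\lambda\mid M$. For a prime element $q\equiv1\bmod M$ the
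operator $T_q$ is the sum over the $|q|^2+1$ cosets in
$\Gamma(M)\diag(1,q)\Gamma(M)$. Note that $|q|^2=1$ in $\FF$.

\begin{lemma}\label{thin}
Let $\Psi\ne0$ be a $\Gamma(M)$-invariant modular symbol with values in $\FF$ such
that $\Psi|T_q=a(q)\Psi$ for $q\equiv1\bmod M$. Let $b_0$ be prime to $M$ and let
$C\in\FF$. Then the set of $e$ such that $\Psi(\infty,b/\lambda^e)=C$ for all
$b\equiv b_0\bmod M$ is thin.
\end{lemma}
\begin{proof}
Suppose that this set meets every subprogression of $e_0+m_0\ZZ_{\ge0}$. Put
$c_0=\lambda^{e_0}$. After passing to a subprogression we have
$\lambda^e\equiv c_0\bmod Mb_0$ for all $e$ in the progression. Invariance under
the unipotent elements fixing $\infty$ and $0$ shows that
\begin{equation}\label{moves}
\Psi(\infty,x)\text{ does not change if $x$ or $1/x$ is changed by an element of }M\oo .
\end{equation}
Put $M_1=Mb_0c_0^2$ and $\Psi'(x,y)=\Psi(x+b_0/c_0,\,y+b_0/c_0)$. This is an
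eigensymbol for $\Gamma(M_1)$, and it satisfies (\ref{moves}) with $M_1$ in place of
$M$.

\emph{Step 1.} Let $t\equiv1\bmod M_1$ be a prime element above an odd split prime.
We claim that there is an $i\ge2$ with
\begin{equation}\label{ti}
\Psi'(\infty,b/t^i)=C\qquad\text{for all $b\in M_1\oo$ prime to $t$.}
\end{equation}
By Dirichlet's theorem for $K$ there is a split prime element $r\equiv1\bmod M_1$
that topologically generates $\oo_t^\times$. The powers of $\lambda^{m_0}$ are
dense in an open subgroup of $\oo_r^\times$, and we choose $i\ge 2$ with $t^i$ in
this subgroup. For every $k$ we then have $c_0t^i\equiv\lambda^e\bmod Mb_0r^k$ for
all $e$ in some subprogression. So (\ref{moves}) gives
$\Psi(\infty,b_0r^k/c_0t^i)=C$. For $b$ as in (\ref{ti}) we have
$b_0t^i+bc_0\equiv b_0r^k\bmod Mc_0t^i$ for a suitable $k$, and the claim follows
from (\ref{moves}).

\emph{Step 2.} Let $\mu\in M_1\oo$ be such that $t\equiv1\bmod\mu M_1$, and let $b$
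be as in (\ref{ti}). Consider the vectors
$$
u_1=(1,0),\quad v_1=(b,t),\quad u_2=t^{i-1}u_1+\mu v_1,\quad
v_2=\frac{t^{2i-2}-1}{\mu}\,u_1+t^{i-1}v_1 .
$$
We have $\det(u_1,v_1)=\det(u_2,v_2)=t$ and $\det(u_1,v_2)=\det(u_2,v_1)=t^i$.
Modulo $t$ we have $u_2\equiv(\mu b,0)$ and $v_2\equiv(-1/\mu,0)$, so all four
vectors are primitive. Modulo $M_1$ we have $u_k\equiv(1,0)$ and $v_k\equiv(0,1)$.
We can move $u_2$ to $(1,0)$ by an element of $\Gamma(M_1)$. The identity
$\Psi'(u_1,v_1)+\Psi'(u_2,v_2)=\Psi'(u_1,v_2)+\Psi'(u_2,v_1)$ and (\ref{ti}) then give
$$
\Psi'(\infty,b/t)+\Psi'(\infty,b'/t)=2C\qquad
\text{for $b'\in M_1\oo$ with }\mu^2bb'\equiv-1\bmod t .
$$
Take $q\equiv1\bmod M_1$ as in (\ref{NE}) and suppose that $t\equiv1\bmod M_1^2q$.
We apply this relation to the pairs $(M_1q,b)$ and $(M_1,q^2b)$ in place of
$(\mu,b)$, with the same $b'$, and find
\begin{equation}\label{q2}
\Psi'(\infty,b/t)=\Psi'(\infty,q^2b/t).
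\end{equation}

\emph{Step 3.} The map $\phi(\gamma)=\Psi'(x,\gamma x)$ does not depend on $x$ and
is a homomorphism on $\Gamma(M_1)$. Put $M_2=M_1^2q^2$ and $\delta=\diag(q^2,1)$.
Let $\gamma\in\Gamma(M_2)$ have second column $(b,c)$. If $b\ne0$ we choose a split
prime element $t\equiv c\bmod M_2b$ of odd norm. Then (\ref{moves}) and (\ref{q2})
give $\Psi'(0,b/c)=\Psi'(0,q^2b/c)$, that is,
$\phi(\gamma)=\phi(\delta\gamma\delta^{-1})$. For $b=0$ this is trivial.

The double coset of $\delta$ has degree $|q|^2(|q|^2+1)$, which is $2$ in $\FF$. It
equals $T_q^2-|q|^2-1$ and so acts on $\Psi'$ by $-2$. Thus $2\phi=-2\phi$ on the
normal subgroup $\Gamma(M_2)$, and $\phi$ vanishes there. Hence $\Psi'(x,y)$
depends only on the $\Gamma(M_2)$-orbits of $x$ and $y$. For $q'\equiv1\bmod M_2$
the matrices defining $T_{q'}$ can be taken $\equiv 1\bmod M_2$, and then they
preserve these orbits. So $\Psi'|T_{q'}=2\Psi'$. By (\ref{NE}) we get $\Psi'=0$, a
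contradiction.
\end{proof}

We call a primitive character $\chi$ of $(\oo/\lambda^e)^\times=(\ZZ/\ell^e)^\times$
\emph{admissible} if $\chi(\epsilon)=\epsilon^d$ for $\epsilon\in\oo^\times$. Such
characters exist for all $e\ge3$. Then
$$
\xi(\nu)=\nu^d\,\bar\chi(\nu),\qquad
\xi'(\nu)=\nu^d\chi(\bar\nu)=\xi(\nu)\chi(|\nu|^2)
$$
are characters of the group of ideals prime to $\ell$. We put
$L^S(f,\xi)=\sum a(\nu)\xi(\nu)|\nu|^{-2n-2}$, the sum being over the ideals prime
to $S$.

\begin{proposition}\label{units}
There is an admissible $\chi$ such that $g_d(0)L^S(f,\xi)$ and $g_d(0)L^S(f,\xi')$
are both units.
\end{proposition}
\begin{proof}
By (\ref{phi}) the integral number
$\Lambda(\chi)=\sum_b\chi(b)\varphi(b/\lambda^e)$ equals $g_d(0)L^S(f,\xi)$ up to a
Gauss sum, the factor $\#\oo^\times$, and the Euler factors at the primes
$\varpi\ne\lambda$ above $S$. The inverse of such an Euler factor is a fixed
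polynomial with constant term $1$ in $\bar\chi(\varpi)$. The order of this root of
unity is prime to $p$ and tends to infinity with $e$, so the factor is a unit for
large $e$. We shall show that the set of $e$ with $\Lambda(\chi)\equiv0$ for some
admissible $\chi$ is thin. The same argument applies to $\bar\lambda$ and $\xi'$,
and the proposition follows. We now work modulo $\pp$.

Let $\ell^r$ be the exact power of $\ell$ dividing $\#\FF^\times$. For a primitive
additive character $\psi$ of $\oo/\lambda^r$ put
$\Phi^\psi=\sum_y\psi(y)\,\Phi|u(y/\lambda^r)$. We claim that some $\Phi^\psi$ is
non-zero. Otherwise summation over $\psi$ shows that $\Phi$ is invariant under
$u(\lambda^{-1}\oo)$. The Hecke relation at $\lambda$ then expresses
$\Phi|\diag(1,\lambda)$ as a linear combination of $\Phi$ and
$\Phi|\diag(\lambda,1)$. By induction $\Phi$ is invariant under
$u(\lambda^{-e}\oo)$ for all $e$. So $\Phi(\infty,b/\lambda^e)$ depends only on $e$
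for $b\equiv1\bmod p$. Lemma \ref{thin}, applied to a non-zero coordinate of $\Phi$
and all $C$, would cover the positive integers by finitely many thin sets. This
proves the claim.

Fix $\psi$ with $\Phi^\psi\ne0$. This symbol is equivariant for a congruence group
of level prime to $p$, and $V_\FF$ is irreducible under $\SL(2,\oo/p)$. So the
composite of $\Phi^\psi$ with any non-zero linear form is a non-zero symbol as in
Lemma \ref{thin}, for a suitable $M$.

Suppose that $\Lambda(\chi)=0$ with $e\ge2r$. Following Washington
\cite{Washington} we take the trace of $\bar\chi(b)\Lambda(\chi)$ down to $\FF$.
The trace of $\chi(c)$ vanishes unless $c\in\oo^\times(1+\lambda^{e-r}\oo)$; here we
use the choice of $K$ and $\ell$. Moreover
$\varphi(\epsilon x)=\epsilon^{-d}\varphi(x)$ for $\epsilon\in\oo^\times$, and
$\chi(1+\lambda^{e-r}y)=\psi(b_0y)$ for some $b_0$ modulo $\lambda^r$. We obtain
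$$
0=\sum_y\psi(y)\,\varphi(x+y/\lambda^r)=\bigl(\Phi^\psi(\infty,x)|u(x)\bigr)^{(d)}
\qquad\text{for } x=b/\lambda^e,\ b\equiv b_0\bmod\lambda^r .
$$
The linear form $Q\mapsto(Q|u(x))^{(d)}$ depends only on $x$ modulo $p$. There are
finitely many such forms and finitely many classes $b_0$. So $e$ lies in a finite
union of thin sets.
\end{proof}

\section{The Eisenstein Class}
We fix $\chi$ as in Proposition \ref{units}. We apply to the family $\omega_f(A)$
the right translations $\sum_b\chi(b)u(b/\lambda^e)$ at $\lambda$ and divide by the
Gauss sum. At every other prime $\varpi$ above $S$ we remove the Fourier
coefficients with index divisible by $\varpi$, by subtracting an average of
$|\varpi|^2$ translations. The result is a family
$$
\omega_\chi(A)=\sum_{\mu\in K^\times}c(\mu,A)\,dW_\mu ,
$$
whose modular symbols are integral when $A_p=1$. Suppose that $A$ is $1$ at $S$
and $\mat{a_1}b0{a_2}$ elsewhere, with $a_1,a_2,b\in\oo$ and $a_1a_2$ prime to $S$.
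Then $c(\mu,A)=0$ unless $\mu$ is prime to $S$, and in that case
\begin{equation}\label{coef}
c(\mu,A)=\bar\chi(\mu)\,a(\mu a_1/a_2)\,e(-\tr\,\mu b/a_2)\,
|a_1|^{2(\kappa-n-1)}|a_2|^{2(\kappa+1)} .
\end{equation}

Let $N$ be a sufficiently high power of the product of the primes in $S$, and let
$N_0$ be its part at the primes dividing $\ell\Delta$. Consider the subgroup of
$G(\widehat\ZZ)$ generated by the translations, the $v(\beta)$, and the
$\diag(\epsilon,1)$ with $\epsilon\in\widehat\ZZ^\times$ and
$\epsilon\equiv1\bmod N_0$. Let $\K$ be the group of all elements congruent modulo
$N$ to an element of this subgroup. It is neat, because $N_0$ has two different prime factors.

Let $w_S$ be the element that is $w$ at $S$ and $1$ elsewhere. We put
$$
\omega(g)=\omega_\chi(A)\qquad\text{if } g\in g_0\,w_S\,\K
\text{ and $g_0\in P(\Af)$ has Levi part } A,
$$
and $\omega(g)=0$ outside $P(\Af)w_S\K$. This is well defined, because the Levi
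part of an element of $P\cap w_S\K w_S^{-1}$ is congruent to $\mat\epsilon*01$
modulo $N$. Let $\Sigma$ be the set of cusps given by $P(\Af)w_S\K$. It is stable
under the Hecke correspondences.

We view a closed form $dF(Y)$ as the $(0,1)$-form $\bar\partial F$ on
$\mathcal H$. The norm of $\omega(g)$ is then $O((\det Y)^{(s-n)/2})$. Since
$s-n>4$, the Eisenstein series
$$
\eta(g)=\sum_{\gamma\in P(\QQ)\backslash G(\QQ)}\omega(\gamma g)|\gamma
$$
converges absolutely. It is $\bar\partial$-closed and has Hecke eigenvalues
$\theta_f$. As it is induced from a cusp form, its constant terms along the Klingen
and the Borel subgroups vanish. Its constant term along $P$ is $\omega+\omega'$,
where $\omega'$ is homogeneous of degree $4-2(s-n)\neq0$ in $Y$. Hence $\eta$
decreases rapidly towards the boundary curves, and $\eta-\omega-\omega'$ decreases
rapidly on Siegel sets. For these facts see \cite[I.2.10, I.2.12, II.1.7]{MW}.

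\begin{proposition}\label{integral}
If $T\in\TT$ annihilates $H^1_!$, then $\theta_f(T)[\eta]$ is the image of a class
in $H^1(\tA_R,\V)$ that vanishes over every affine open subset of $\A^*_R-\Sigma$.
\end{proposition}
\begin{proof}
We first construct a class on $D$. At a cusp $g$ the branches of $D$ correspond to
the rays of a fan in the cone of matrices $Y$. The rays on the boundary of the cone
form $\PP^1(K)$, and $\Gamma_g$ acts freely on the other ones. So there is an
equivariant retraction $r\mapsto x(r)$ of the set of rays onto $\PP^1(K)$. For
adjacent rays $r,r'$ the vector $\int_{x(r)}^{x(r')}\omega(g)\in V_R$ is a section
of $\V$ on the intersection of the two branches. Distinct components of $D$ meet
only above cusps, and these sections satisfy the cocycle condition. They therefore
glue the trivial torsors on the components to a class $\beta\in H^1(D_R,\V)$,
which is trivial away from $\pi^{-1}\Sigma$. By (\ref{vanish}) it is the
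restriction of a class $\tilde\beta\in H^1(\tA_R,\V)$.

Next we show that over $\CC$ the classes $\tilde\beta$ and $[\eta]$ define the same
section of $\mathrm R^1\pi_*\V=\mathrm R^1\pi_*(\V|_D)$. By (A) and (D) a rapidly
decreasing closed form defines the zero section. This settles the points of the
boundary curves, and near a cusp it allows us to replace $\eta$ by
$\omega+\omega'$. The closed form $\omega'$ is homogeneous of non-zero degree, so
contraction with the Euler vector field gives an invariant and slowly increasing
primitive. The torsor of $\omega$ has the section $\int_{x(r)}^Y\omega$ along the
branch $r$, and the differences of these sections are the gluing data of $\beta$.

It follows that $\tilde\beta-[\eta]$ lies in $H^1(\A^*,\pi_*\V)$. The quotient
$\pi_*\V/\pi_*\V(-D)$ is the direct image of the sheaves of elliptic cusp forms of
weight $s$ on the compactified boundary curves. Indeed, the Siegel operator takes
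values in the line of $t_1^nt_1'^{\,n}$, which has weight $2n-2\kappa=s$, and $V$
has no $\Gamma_g$-invariants. Since $s>2$ this quotient has no $H^1$. Hence
$\tilde\beta-[\eta]\in H^1_!$, and $T\tilde\beta$ maps to $\theta_f(T)[\eta]$.

Finally, over $\A^*_R-\Sigma$ the class $\tilde\beta$ comes from the cohomology of
$\V(-D)$. By (B) so does $T\tilde\beta$, and by (A) such a class vanishes over an
affine open set.
\end{proof}

From now on we work on the component $g=1$ and write $\eta$ for $\eta(1)$. Right
translation by $\diag(\epsilon,1)$ multiplies $\omega_\chi$ by
$\bar\chi(\epsilon)$. So $\eta$ is invariant under $H(\ZZ)$ and transforms under
$\Gamma_0(N)$ by the character $\bar\chi$ of the lower right entry.

\section{The First Fourier--Jacobi Coefficient}
Fix a large number $y_0$. For a smooth $H(\ZZ)$-invariant $V$-valued function $F$
and $r\in\CC$, let $F_1(\tau,r)$ be the mean value over $x_{12}$ and $x'$ of
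$F(Z)e(-\tau')$ at
$$
Y=\begin{pmatrix}y&\sqrt y\,\bar r\\ \sqrt y\,r&y_0+|r|^2\end{pmatrix}.
$$
These points form the $H(\RR)$-orbit $O_\tau$ of $\diag(\tau,iy_0)$. We put
\begin{equation}\label{Pi}
\Pi F(\tau)=\sum_{b=0}^d\binom{n-b}{d-b}y^{(b-d)/2}
\int_\CC r^{d-b}F_1^{(b)}(\tau,r)\,4e^{-4\pi|r|^2}dr ,
\end{equation}
with $dr$ the Lebesgue measure. If $F$ is holomorphic, then $F_1$ does not depend
on $r$ and $\Pi F=F_1^{(d)}$.

\begin{lemma}\label{PiLemma}
\begin{enumerate}
\item For $\gamma\in\Gamma_0(N)$ we have
$\Pi(F|\gamma)=\chi_K(\gamma)\,(\Pi F)|_1\gamma$.
\item There is an integral operator $\Pi'$ on $(0,1)$-forms with
$\partial_{\bar\tau}\Pi F=\Pi'(\bar\partial F)$ and
$\Pi'\alpha(\tau)\ll y^{-2}\sup_{O_\tau}\|\alpha\|$.
\item Let $F$ be a slowly increasing section of $\V$ on the $O_\tau$ for $\tau$
near a point of $\PP^1(\QQ)$, and let $\bar\partial F$ be a multiple of $\eta$. Then
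the constant Fourier coefficient of $\Pi F$ at that point tends to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $c$ in the inverse different let
$\vartheta_c(Z)=\sum_{\nu\in c+\oo}e(|\nu|^2\tau+\nu z+\bar\nu z'+\tau')$. These
theta series have weight $1$ and span a representation of $\SL(2,\ZZ)$, and
$\vartheta_0$ has character $\chi_K$ on $\Gamma_0(|\Delta|)$. We have
$\vartheta_0=\sum_{\beta\in\oo}e(\tau')|v(\beta)$. Unfolding this sum and putting
$\beta=r/\sqrt y$ shows that, with $Z_\tau=\diag(\tau,iy_0)$,
$$
\Pi F(\tau)=\mathrm{const}\cdot y\int_{H(\ZZ)\backslash H(\RR)}
(F|h)(Z_\tau)^{(d)}\ \overline{\vartheta_0(hZ_\tau)}\,dh .
$$
The first factor of the integrand has weight $d-2\kappa=2$, and (1) follows.

(2) The definition of the norm gives
\begin{equation}\label{est}
F_1^{(b)}(\tau,r)\ll y^{\kappa-b/2}e^{3\pi|r|^2}\sup\nolimits_{O_\tau}\|F\| .
\end{equation}
The derivatives $y\partial_{\bar\tau}$, $\partial_r$ and $\partial_{\bar r}$ of $F_1$
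are combinations of mean values of components of $e(-\tau')\bar\partial F$. They
satisfy the same bound with $\|\bar\partial F\|$ in place of $\|F\|$. If we apply
$\partial_{\bar\tau}$ to (\ref{Pi}), then $F_1$ stays undifferentiated only in terms
with $b<d$. In these we integrate by parts, using
$4\pi r\,e^{-4\pi|r|^2}=-\partial_{\bar r}e^{-4\pi|r|^2}$. As $\kappa-d/2=-1$, we get
the stated bound.

(3) By the transformation law of the $\vartheta_c$, a transform of $\Pi F$ under
$\SL(2,\ZZ)$ is a combination of functions $\Pi(F|g)$ with $g\in\SL(2,\ZZ)H(\QQ)$.
So it suffices to treat the point $\infty$ for a rational translate of $F$.

Let $C(Y)$ be the mean value of $F(Z)e(-\tau')$ over $X$. Since $\eta$ decreases
rapidly towards the boundary curves, $dC$ decreases rapidly when
$\det Y/y'\to\infty$. Hence $C$ tends to a vector $C_0\in V$. On $O_\tau$ the
difference $C-C_0$ decreases faster than any power of $y$, uniformly for
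$|r|\le y^{1/8}$, and the remaining $r$ contribute a negligible amount to
(\ref{Pi}). The function $C$ is invariant under a lattice of elements $u(b)$, so
$C_0$ is a multiple of $t_2^nt_2'^{\,n}$. Its contribution to (\ref{Pi}) is zero,
because $d>0$.
\end{proof}

Put $\Gamma'=\Gamma_0(N)\cap\Gamma_1(N_0)$. Its index in $\Gamma_0(N)$ is prime to $p$. The
modular curve $X'$ of $\Gamma'$ is smooth over $R$, and it maps onto the closure
of the boundary curve $\tau'=i\infty$ of $\A^*$. The cusps on this curve are given
by elements of $\SL(2,\ZZ)$ and do not lie in $\Sigma$.

The character $\chi\chi_K$ is odd, so we have the integral Eisenstein series of
weight $1$
$$
h=\tfrac12L(0,\chi\chi_K)+\sum_{m\ge1}h_m\,e(m\tau),\qquad
h_m=\sum_{k\mid m}\chi\chi_K(k).
$$
We define the period
$$
\mathcal P=\int_{\Gamma_0(N)\backslash\mathfrak H_1}\Pi'\eta\cdot h\ d\bar\tau\wedge d\tau .
$$

\begin{proposition}\label{serre}
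If $T\in\TT$ annihilates $H^1_!$ and $y_0$ is large enough, then
$\theta_f(T)\,\mathcal P\in R$.
\end{proposition}
\begin{proof}
Since $L$ is ample, there are integral scalar-valued forms $A$ and $B$ that vanish
on $\Sigma$, and whose restrictions $A_0$ and $B_0$ to $X'_R$ are such that $A_0$ is
invertible at the cusps and $B_0$ is invertible at the zeros of $A_0$. The torsor
of Proposition \ref{integral} has sections over the affine sets $A\ne0$ and
$B\ne0$. These give slowly increasing solutions $F_A$ and $F_B$ of
$\bar\partial F=\theta_f(T)\eta$ on these sets such that
$$
F_A-F_B=E/(AB)^m
$$
for an integral holomorphic section $E$ of some $\V\otimes L^k$.

The Fourier--Jacobi coefficient of index $0$ of $E$ is a multiple of
$t_1^nt_1'^{\,n}$, and so it does not contribute to (\ref{Pi}). Hence
$$
\Pi F_A-\Pi F_B=\Pi E/(A_0B_0)^m
$$
wherever $A_0B_0$ is bounded away from zero, if $y_0$ is large. By the proof of
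Lemma \ref{PiLemma}, $\Pi E$ is a cusp form of weight $1+2k$ on $\Gamma'$. It is
integral by the $q$-expansion principle. So
$2\pi i\,(\Pi F_A-\Pi F_B)\,h\,d\tau$ is a \v Cech cocycle for
$H^1(X'_R,\Omega^1)\cong R$, and the sum of its residues at the zeros of $A_0$ lies
in $R$.

Take small discs around these zeros, and apply the theorem of Stokes to
$\Pi F_B\,h\,d\tau$ inside the discs and to $\Pi F_A\,h\,d\tau$ outside them. The
boundary terms at the cusps tend to zero. For the constant term of $h$ this is
Lemma \ref{PiLemma}(3), and the rest of $h$ decreases exponentially while $\Pi F_A$
is slowly increasing. So the sum of the residues is
$\pm[\Gamma_0(N):\pm\Gamma']\,\theta_f(T)\,\mathcal P$.
\end{proof}

\section{Calculation of the Period}
We unfold the period as in an integral of Shimura type. The cosets in
$P(\QQ)\backslash G(\QQ)$ are the isotropic planes in $K^4$, spanned by the last
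two rows of a matrix. A plane that does not contain $(0,0,0,1)$ has a unique
representative $w\sigma(x)v(\beta)\gamma$ with $x\in\QQ$, $\beta\in K$ and
$\gamma\in\Gamma_\infty\backslash\SL(2,\ZZ)$. The last two rows of
$g=w\sigma(x)v(\beta)$ are
$$
R_1=(0,0,1,-\bar\beta),\qquad R_2=(\beta,1,0,x).
$$
Reduction modulo $N$ shows that the plane lies in the support of $\omega$ if and
only if $\gamma\in\Gamma_0(N)$ and $x$ and $\beta$ have no denominators at $S$.
The planes containing $(0,0,0,1)$ are not in the support. Therefore
\begin{equation}\label{seed}
\eta=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\chi(\gamma)\,\eta^0|\gamma,
\qquad \eta^0=\sum_{x,\beta}\omega(g)|g .
\end{equation}

For $w$ we have $J=\mat1z0{\tau'}$. So $w$ sends $(\zeta,\rho)$ to
$(x'\zeta-x_{12},\,|\tau'|\rho)$, and $W_\mu|w$ depends on $x_{12}$ through
$e(-\tr\,\mu x_{12})$. Consequently only the term $\mu=\beta$ of $\omega(g)|g$
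survives the mean value in (\ref{Pi}), and the sum over $x$ in a class modulo
$\ZZ$ becomes $e(x)$ times an integral over $\RR$. We put
$$
F^0=\int_\RR W|w\sigma(x)v(1)\ e(-x)\,dx,\qquad \Pi F^0(\tau)=I(y)\,e(-\tau).
$$
The element $\diag(\mu,1)$ commutes with $w\sigma(x)$, and
$\diag(\mu,1)v(\mu)=v(1)\diag(\mu,1)$. Moreover
$\Pi(F|\diag(\mu,1))(\tau)=\mu^d|\mu|^{-2\kappa}\,\Pi F(|\mu|^2\tau)$. We find
\begin{equation}\label{expansion}
\Pi'\eta^0=\sum_{\mu\in K^\times}B(\mu)\,\mu^d|\mu|^{-2n-2}\
\partial_{\bar\tau}\bigl(I(|\mu|^2y)\,e(-|\mu|^2\tau)\bigr),
\end{equation}
where $B(\mu)=\sum_{x\bmod\ZZ}e(x)\,c(\mu,A)$ and $A$ is the Levi part of
$w\sigma(x)v(\mu)$. We first treat the archimedean factor.

\begin{lemma}\label{arch}
We have $I'(y)e^{2\pi y}\ll y^{(s-n)/2-2}(1+y)^{-k}$ for every $k$. Furthermore
$I(\infty)=0$ and
$$
I(0)=\binom nd\frac{(2\pi i)^s}{(s-1)!}\,g_0(0).
$$
\end{lemma}
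\begin{proof}
On $O_\tau$ we have $\det Y=yy_0$ and $|\tau'|\rho\ge\sqrt{yy_0}$. So the norm of
$\bar\partial W|w$ is $\ll(y/|\tau'|^2)^{(s-n)/2}(1+y)^{-k}$, and
$\|\bar\partial F^0\|\ll y^{(s-n)/2}(1+y)^{-k}$. In the same way $\|F^0\|$
decreases rapidly for $y\to\infty$. The first two assertions follow from
Lemma \ref{PiLemma}(2) and (\ref{est}).

Write $F^0_1=e(-\tau)\,C(y,r)$. For $y\le1$ the derivatives $y\partial_y$,
$\partial_r$ and $\partial_{\bar r}$ of $C^{(b)}$ are
$O(y^{(n-b)/2}e^{3\pi|r|^2})$, by the estimate that follows (\ref{est}). So for
$b\le d$ the function $C^{(b)}$ equals a constant $C_b$ up to an error of this
size. Inserting this in (\ref{Pi}) gives $I(y)=C_d+O(y^{(n-d)/2})$.

We compute $C_d$ along $r=-\sqrt y$, where $v(1)$ moves $Y$ to $\diag(y,y_0)$ and
thus $\zeta=0$. There
$$
C^{(d)}=\sum_{b=0}^d\binom{n-b}{d-b}\int_{\mathrm{Im}\,\tau'=y_0}
g_b\bigl(|\tau'|\sqrt{y/y_0}\bigr)\,\tau'^{\,b-s}e(-\tau')\,d\tau' .
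$$
We let $y\to0$ and use Lemma \ref{gb} and
$\int\tau'^{-k}e(-\tau')d\tau'=(-2\pi i)^k/(k-1)!$. This gives
$$
C_d=\frac{(2\pi i)^sg_0(0)}{(s-1)!}\sum_{b=0}^d(-1)^b\binom{s-1}b\binom{n-b}{d-b}.
$$
The last sum is the coefficient of $t^d$ in
$(1+t)^n(1-\frac t{1+t})^{s-1}$. It equals $\binom{n-s+1}d=\binom nd$, because $d$ is
even and $d+s=2n+2$.
\end{proof}

Next we determine $B(\mu)$ for $\mu$ prime to $S$. Let $\alpha\in\oo$ be the
denominator of $\beta=\mu$, and let $c\ge1$ be the denominator of $|\alpha|^2x$.
The lattice of vectors in the plane with entries in $\oo$ has the basis
$\bar\alpha R_1$, $\bar bR_1+c\alpha R_2$, where $b\in\oo$ satisfies
$b\mu\equiv c\bar\alpha x\bmod\oo$. So outside $S$ we have
$A=\mat\alpha b0{c\bar\alpha}$. By (\ref{coef}) we get a contribution only if
$$
\mu=c\,\nu\,\bar\alpha/\alpha\qquad\text{with }\nu\in\oo .
$$
Then $(\alpha,c\nu\bar\alpha)=1$, since $\alpha$ is the denominator of $\mu$. The
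contribution is
$$
\bar\chi(\mu)\,a(\nu)\,|\alpha|^{2(n-s)}c^{d}\,e\bigl(x-\tr(\nu b/\alpha)\bigr).
$$
The sum over $x$ factors over the primes. At those not dividing $|\alpha|^2$ it gives
the M\"obius function of $c$. If $\qq^r$ exactly divides $\alpha$, with $r\geq 1$,
then $q$ splits and $x$ runs through $q^{-r}\ZZ_q/\ZZ_q$. The element
$\nu b/\alpha$ is congruent to $x$ at $\qq$ and has no denominator at $\bar\qq$. So the
exponential is $1$ and the sum is $q^r$. Hence
$$
B(\mu)=\bar\chi(\mu)\,|\alpha|^{2(n+1-s)}
\sum_{c\nu=\mu\alpha/\bar\alpha}\mathrm{Moeb}(c)\,c^d\,a(\nu).
$$

Let $b_m$ be the sum of the $B(\mu)\mu^d|\mu|^{-2n-2}$ with $|\mu|^2=m$. Only
positive integers $m$ occur, and $b_m\ll m^{1-(s-n)/2+\varepsilon}$. By
Lemma \ref{arch} and Parseval's formula, the $L^2$-norms of $\Pi'\eta^0$ and of $h$
on a horizontal segment at height $y\le1$ are $O(y^{(s-n-5)/2-\varepsilon})$ and
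$O(y^{-1/2-\varepsilon})$. Also $\Pi'\eta^0$ decreases rapidly for $y\to\infty$. So
the unfolding of $\mathcal P$ by (\ref{seed}) and (\ref{expansion}) converges
absolutely, and it gives $\mathcal P=I(0)\sum b_mh_m$. Here
\begin{equation}\label{series}
\sum_{m\ge1}b_mh_m=\#\oo^\times\sum_{\alpha,c,\nu}
\frac{\mathrm{Moeb}(c)}{c^{s}}\,\frac{\xi(c\nu\bar\alpha/\alpha)}{|\alpha|^{2(s-n-1)}}\,
\frac{a(\nu)\,h_{c^2|\nu|^2}}{|\nu|^{2n+2}} ,
\end{equation}
where $c$ and the ideals $\alpha$ and $\nu$ are prime to $S$ and
$(\alpha,c\nu\bar\alpha)=1$.

\begin{lemma}\label{euler}
The last sum in {\rm(\ref{series})} equals $L^S(f,\xi)\,L^S(f,\xi')/L^S(\As f,s)$.
\end{lemma}
\begin{proof}
The sum is an Euler product. Let $q\notin S$, choose $z$ with $z^2=\chi\chi_K(q)$,
and let $[m]$ be the Laurent polynomial $(z^m-z^{-m})/(z-z^{-1})$. Then
$h_{q^m}=z^m[m+1]$ and $z^2\xi(q)=\chi_K(q)q^d$. Let $\alpha_1,\alpha_2$ be the
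Hecke roots of $f$ at a prime $\qq$ above $q$.

Suppose that $q$ splits, and let $\beta_1,\beta_2$ be the roots at $\bar\qq$. We put
$x_i=z\xi(\qq)q^{-n-1}\alpha_i$ and $y_i=z\xi(\bar\qq)q^{-n-1}\beta_i$, and write
$$
p_1(t)=\prod(1-x_it)=1-s_1t+m_1t^2,\qquad p_2(t)=\prod(1-y_it)=1-s_2t+m_2t^2,
$$
with $1/p_1=\sum A_it^i$ and $1/p_2=\sum B_jt^j$. The factor at $q$ is
\begin{multline*}
\sum_{i,j}A_iB_j\bigl([i+j+1]-m_1m_2[i+j+3]\bigr)\\
+\frac{m_2}{1-m_2}\sum_jB_j[j+1]+\frac{m_1}{1-m_1}\sum_iA_i[i+1],
\end{multline*}
the three terms coming from $\alpha$ prime to $q$, from $\qq\mid\alpha$ and from
$\bar\qq\mid\alpha$. Put
$$
D_k=p_k(z)p_k(z^{-1})=1+s_k^2+m_k^2-m_k-s_k(1+m_k)[2]+m_k[3].
$$
The last two terms equal $m_2/D_2$ and $m_1/D_1$. The first one, multiplied by
$D_1D_2$, equals
\begin{multline*}
1+m_1^2m_2^2-(1+m_1m_2)(m_1+m_2+s_1s_2)\\
+\bigl(m_2s_1(1+m_1)+m_1s_2(1+m_2)\bigr)[2]-2m_1m_2[3].
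\end{multline*}
When we add $m_2D_1+m_1D_2$, the terms with $[2]$ and $[3]$ cancel and there remains
$$
1-s_1s_2+(m_2s_1^2+m_1s_2^2-2m_1m_2)-m_1m_2s_1s_2+m_1^2m_2^2=\prod_{i,j}(1-x_iy_j).
$$
As $x_iy_j=\alpha_i\beta_jq^{-s}$, this is the inverse of the Asai factor. Finally
$1/D_1D_2$ is the factor of $L(f,\xi)L(f,\xi')$.

Suppose that $q$ is inert. We put $x_i=-\alpha_iq^{-s}$ and define $p_1$, $m_1$ and
$A_i$ as before. The factor at $q$ is
$$
\sum_iA_i\bigl([2i+1]+m_1[2i+3]\bigr)
=\frac{(1-m_1)(1+x_1)(1+x_2)}{p_1(z^2)\,p_1(z^{-2})},
$$
and since $m_1=q^{2n+2-2s}$ this is again the required quotient.
\end{proof}

We combine Lemmas \ref{arch} and \ref{euler}. By Proposition \ref{units} and
Lemma \ref{gb} each of the two twisted $L$-values is a unit times
$(2\pi i)^{-d}g_0(0)^{-1}$. The factorials that occur are units since $p>4n$. So
$\mathcal P$ is a unit times
$$
\frac{(2\pi i)^{s-2d}}{g_0(0)\,L^S(\As f,s)}=\frac{(2\pi i)^{3s-2n-2}\,\Omega_f}{L^S(\As f,s)} .
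$$

\begin{conclusion}\label{concl}
The period $\mathcal P$ does not depend on $y_0$, and $\mathcal P\mathcal L$ is a unit.
\end{conclusion}

\section{The Congruences}
Theorem \ref{main} follows at once from Proposition \ref{serre} and
Conclusion \ref{concl}. It remains to prove Corollary \ref{cor}.

The algebra $\TT$ acts semisimply on the space $H^1_!$ of cusp forms, and by (B) its
systems of eigenvalues $\theta_1,\dots,\theta_r$ take values in $R$. Suppose that
none of them is congruent to $\theta_f$, and choose $T_i\in\TT$ such that
$\theta_f(T_i)-\theta_i(T_i)$ is a unit. Then $T=\prod(T_i-\theta_i(T_i))$
annihilates $H^1_!$ and $\theta_f(T)$ is a unit. This contradicts
Theorem \ref{main} if $\mathcal L\in\pp R$, and proves part (1).

For part (2) we consider the global parameter \cite{Mok} of the representation
found in (1). The entries of the infinitesimal character differ by more than $1$.
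So the parameter is a sum of conjugate self-dual cuspidal representations of
general linear groups over $K$. By \cite{HLTT} we get a corresponding sum of Galois
representations. If we normalize it so that the Frobenius traces are the
eigenvalues of the $T_\qq$, each summand is stable under
$\varrho\mapsto(\varrho^c)^\vee\otimes\varepsilon^{s-1}$, with $\varepsilon$ the
cyclotomic character. By the congruence, the semisimplified reduction of the sum is
$$
\bar\rho_f\ \oplus\ \bar\rho_f^{\,c}\otimes\bar\varepsilon^{\,s-n-2}.
$$
These two constituents are irreducible, and the duality interchanges them. Their
determinants are different, since $0<2(s-n-2)<p-1$. Hence the parameter has only one
summand.

For such a parameter the multiplicity formula \cite[Theorem 2.5.2]{Mok} says that
every member of the global packet is automorphic. We may therefore replace the
component at infinity by the holomorphic discrete series with infinitesimal character
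$(\pm\frac{s-1}2,\pm\frac{d+1}2)$. The resulting representation is cuspidal by
\cite{Wallach}. Holomorphic forms of weight $(j,k)$ have infinitesimal character
$(\pm(j+k-\frac12),\pm(k-\frac32))$, and so it contains a cusp form of weight
$(s-n-3,\,n+3-s/2)$. This proves part (2).

\end{document}
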